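\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{definition}{\bf Definition}
\let\p\partial
\renewcommand{\d}{{\mathrm d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Generating functions of products of Legendre polynomials]{A determinant behind the generating functions of products of Legendre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33C45, 33C75, 14H45, 34M15, 34M35}
\keywords{Legendre polynomial; Gegenbauer polynomial; abelian integral; monodromy; Dwork's conjecture}

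\begin{abstract}
We write $\sum_n P_n(x)P_n(y)P_n(w)z^n$ and $\sum_n\binom{2n}nP_n(x)P_n(y)z^n$, with independent arguments, as explicit $2\times2$ determinants of periods of curves. The product formula of van Hoeij, van Straten and Zudilin for $\sum_n\binom{2n}nP_n(y)^2z^n$ is a special case. For the second series a curve of genus~2 suffices, and in that form the identity extends to Gegenbauer polynomials. We find all $(x,y)$ for which this series is solvable by second order equations, and all for which it is solvable by ${}_2F_1$ functions. We also prove that no non-degenerate member of their family of second order equations is ${}_2F_1$-solvable, which disproves a conjecture of van Hoeij and Kunwar.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Legendre polynomials are the coefficients in the expansion
\[
\frac1{\sqrt{1-2yz+z^2}}=\sum_{n=0}^\infty P_n(y)z^n.
\]
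For a product of two of them one needs an elliptic integral. Put
\[
M(a,b)=\frac1{2\pi}\int_0^{2\pi}\frac{\d\psi}{\sqrt{a\cos^2\psi+b\sin^2\psi}}
=\frac1{\sqrt a}\,{}_2F_1\Bigl(\frac12,\frac12;1\Bigm|1-\frac ba\Bigr).
\]
A formula of Bailey \cite{Ba38} (see also \cite{Zu14}) reads
\begin{equation}
G(t):=\sum_{n=0}^\infty P_n(x)P_n(y)t^n=M(1-2\eta_1t+t^2,\,1-2\eta_2t+t^2),
\label{Bailey}
\end{equation}
where $\eta_{1,2}=xy\pm\delta$ and $\delta^2=(1-x^2)(1-y^2)$. Next in line are the series
\begin{equation}
F(x,y,z)=\sum_{n=0}^\infty\binom{2n}nP_n(x)P_n(y)z^n
\qquad\text{and}\qquad
\sum_{n=0}^\infty P_n(x)P_n(y)P_n(w)z^n,
\label{two}
\end{equation}
whose diagonals occur in Z.-W.~Sun's series for $1/\pi$. Zudilin \cite{Zu14} asked whether the twist by $\binom{2n}n$ of an arithmetic solution of a second order equation is always a product of two such solutions, and named $F(x,y,z)$ as a target. Van Hoeij, van Straten and Zudilin \cite[Theorem~1]{HSZ} settled the case $x=y$:
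\begin{equation}
F(y,y,z)=\mu\,I_+(4z,\mu^2)\,I_-(4z,\mu^2),
\qquad \mu=\sqrt{(1+4z)^2-16y^2z}+4y\sqrt{-z},
\label{saga}
\end{equation}
with the hyperelliptic integrals
\begin{equation}
I_\pm(u,\xi)=\frac1\pi\int_0^1
\frac{(1-uv\pm v\sqrt{2u^2-2u})\,\d v}
{\sqrt{v(1-v)\bigl((1-v)(1-u^2v)(1+uv)^2+\xi v(1-uv)^2\bigr)}}.
\label{Ipm}
\end{equation}
They proved it by computing differential equations for both sides.

Our first result removes the restriction on the arguments, for both series in \eqref{two} at once. Let
\[
m_n=\frac1{4^n}\sum_{j=0}^n\binom{2j}j\binom{2n-2j}{n-j}t_1^jt_2^{n-j}.
\]
Then $m_n=\binom{2n}nz^n$ for $(t_1,t_2)=(4z,0)$, while $m_n=P_n(w)z^n$ for $t_{1,2}=z(w\pm\sqrt{w^2-1})$. The case $t_1=t_2$ is \eqref{Bailey}.

\begin{theorem}\label{main}
Let $x,y\in\C$, and let $t_1\ne t_2$ be sufficiently small. Put
\begin{gather*}
k=\frac{t_1-t_2}{1-t_1t_2},\qquad l=\frac{t_1+t_2}{1+t_1t_2},\qquad k'=\sqrt{1-k^2},\qquad l'=\sqrt{1-l^2},
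\\
R(\tau)=(\tau+l)\bigl((1+l\tau)^2-2xy(1+l\tau)(\tau+l)+(x^2+y^2-1)(\tau+l)^2\bigr).
\end{gather*}
Then
\begin{equation}
\sum_{n=0}^\infty m_nP_n(x)P_n(y)=k'^2l'\sqrt{k(k'+l')}\,\bigl(K_0^+K_0^--kK_1^+K_1^-\bigr),
\label{det5}
\end{equation}
where, with $s=\sin\phi$, $c=\cos\phi$ and $d=\sqrt{1-k^2s^2}$,
\begin{gather*}
K_j^\pm=\frac1{2\pi}\int_0^{2\pi}\frac{s^j\,\d\phi}{d\,\sqrt{g_\pm}},
\\
g_\pm=a_1(d+ksc)\pm a_2(d-ksc)+a_3(c+sd)\pm a_4(c-sd),
\\
a_1=\sqrt{R(k)},\quad a_2=\sqrt{R(-k)},\quad a_3=k\sqrt{R(1)},\quad a_4=k\sqrt{R(-1)}.
\end{gather*}
\end{theorem}

If $t_2=0$ and $x=-y$, then $a_2=a_4=0$. The bracket in \eqref{det5} is then a difference of two squares, and its factorization is \eqref{saga}; see Section~\ref{squares}. For general parameters the bracket is, up to an algebraic factor, a minor of the period matrix of the genus~5 curve $s^2+c^2=k^2s^2+d^2=1$, $r^2=g_+$. The idea of using this curve comes from Paranjape \cite{Pa88}, who covered double planes branched along six lines by squares of such curves.

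For $F(x,y,z)$ one can make do with genus~2, and gain a parameter. The Gegenbauer polynomials are defined by $(1-2yz+z^2)^{-\lambda}=\sum_nC_n^\lambda(y)z^n$.

\begin{theorem}\label{geg}
Let $x\in\C$ and $\operatorname{Re}\lambda>0$. For sufficiently small $X,Y$ put
\begin{equation}
z=\frac{X-Y}{1-XY},\qquad yz=\frac{(X+Y)(1+XY)-4xXY}{(1-XY)^2}.
\label{WZ}
\end{equation}
Then
\begin{multline}
\sum_{n=0}^\infty\frac{(\lambda)_n\,n!}{(\lambda+\frac12)_n(2\lambda)_n}\,C_n^\lambda(x)C_n^\lambda(y)z^n
\\
=(1-XY)^{2\lambda}\bigl(J_0(X,Y)J_0(Y,X)-XY\,J_1(X,Y)J_1(Y,X)\bigr),
\label{det2}
\end{multline}
where
\[
J_j(X,Y)=\frac{\Gamma(\lambda+\frac12)}{\Gamma(\lambda)\sqrt\pi}
\int_0^1\frac{v^{\lambda+j-1}\,\d v}{(1-2xXv+X^2v^2)^\lambda\sqrt{(1-v)(1-XYv)}}.
\]
\end{theorem}

Each $C_n^\lambda(y)z^n$ is a polynomial in $z$ and $yz$, and $(X,Y)\mapsto(z,yz)$ is invertible at the origin. So \eqref{det2} covers all $y$ and all small $z$. For $\lambda=\frac12$ its left-hand side is $F(x,y,z/4)$, and the integrals are periods of the curve
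\[
r^2=u(X-u)(1-Yu)(1-2xu+u^2).
\]
The substitution \eqref{WZ} is due to Wan and Zudilin \cite{WZ12}, who used it to factor $\sum_nu_nP_n(y)z^n$ for Ap\'ery-like sequences $u_n$.

One would like to know when the determinant can be replaced by a product, and when the integrals can be replaced by hypergeometric functions. We allow very general formulas.

\begin{definition}
A function of $z$ is \emph{solvable in order two} if it lies in a Liouvillian extension of the differential field generated over $\overline{\C(z)}$ by the solutions of finitely many second order linear equations with algebraic coefficients. It is \emph{${}_2F_1$-solvable} if these equations can be taken to be algebraic pullbacks of Euler--Gauss hypergeometric equations.
\end{definition}

\begin{theorem}\label{class}
Fix $x,y\in\C$ and regard $F(x,y,z)$ as a function of $z$.
\begin{enumerate}
\item[\rm(a)] It is solvable in order two if and only if $(x^2-1)(y^2-1)(x^2-y^2)=0$.
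\item[\rm(b)] It is ${}_2F_1$-solvable if and only if $(x^2-1)(y^2-1)=0$ or $x=y=0$.
\end{enumerate}
\end{theorem}

By (a), the integer sequence $P_n(3)P_n(5)$ answers Zudilin's question in the negative. By (b), the hypergeometric formula for $F(y,y,z)$ that was originally sought in \cite{HSZ} exists only for $y=0,\pm1$.

The integrals $I_\pm(u,\xi)$ satisfy second order equations $L_\pm$ in $\xi$. These were expected in \cite{HSZ} to have no ${}_2F_1$ solutions, but the argument outlined there depends on a conjectural congruence. We prove the statement unconditionally and for every non-degenerate $u$.

\begin{theorem}\label{dwork}
For $u\in\C\setminus\{0,\pm1\}$, no non-zero solution of $L_\pm$ is ${}_2F_1$-solvable. In particular, there are series in $\Z[[\xi]]$ that satisfy a Fuchsian second order equation and are not ${}_2F_1$-solvable, so that \cite[Conjecture~1]{HK19} is false.
\end{theorem}

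Theorems~\ref{main} and~\ref{geg} are proved in Sections~\ref{five} and~\ref{genus2}, without computer algebra. Section~\ref{mono} contains the proof of Theorem~\ref{class}(a), and Section~\ref{around} those of Theorems~\ref{class}(b) and~\ref{dwork}.

\begin{remark}[branches in formula \eqref{det5}]\label{branches}
The signs of $a_1,\dots,a_4$ are arbitrary, while $k'$, $l'$ and $d$ are taken close to~1. As $t_1,t_2\to0$ we have $a_1^2-a_2^2=2k(1+o(1))$, so
\[
\frac{g_\pm}{a_1\pm a_2}=d+\frac{a_1\mp a_2}{a_1^2-a_2^2}\bigl(k(a_1\mp a_2)sc+a_3(c+sd)\pm a_4(c-sd)\bigr)
\]
tends to 1 uniformly in $\phi$. We take $\sqrt{g_\pm}$ continuous in $\phi$, and choose the remaining sign so that the right-hand side of \eqref{det5} is close to~1. Now $R(k)/t_1$ and $R(-k)/t_2$ are holomorphic and non-zero at $t_1=t_2=0$, and $R(\pm1)=\pm(1\pm l)^3(x\mp y)^2$. Hence the right-hand side is holomorphic in $\sqrt{t_1},\sqrt{t_2},x,y$.
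\end{remark}

\section{Where the determinant comes from}\label{five}

By Remark~\ref{branches} we may assume that $0<t_2<t_1$, and that $x,y$ are generic, so that $R$ is a cubic with distinct roots. Pass to the Jacobi functions $s=\operatorname{sn}u$, $c=\operatorname{cn}u$, $d=\operatorname{dn}u$ of modulus $k$ and quarter period $\mathbf K$. The bracket in \eqref{det5} becomes
\begin{equation}
\Delta=\frac1{4\pi^2}\int_0^{4\mathbf K}\!\!\int_0^{4\mathbf K}\frac{(1-kp)\,\d u_1\,\d u_2}{\sqrt{g_+(u_1)g_-(u_2)}},
\qquad p=s_1s_2,
\label{double}
\end{equation}
where $s_i,c_i,d_i$ are the values at $u_i$. We shall see that the integral along a line $u_1+u_2=e$ is essentially Bailey's function \eqref{Bailey}.

\subsection{A transformation of Gauss}
The following goes back to \cite{Ga18}. Let $H_0=w_0^2-w_1^2-w_2^2$.

\begin{lemma}\label{gauss}
Let $H$ be a complex ternary quadratic form for which $h(\psi)=H(1,\cos\psi,\sin\psi)$ is uniformly close to $1$. The roots of $\det(H-\epsilon H_0)$ can be numbered so that $\epsilon_0-\epsilon_1$ and $\epsilon_0-\epsilon_2$ are close to $1$, and then
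\[
\frac1{2\pi}\int_0^{2\pi}\frac{\d\psi}{\sqrt h}=M(\epsilon_0-\epsilon_1,\,\epsilon_0-\epsilon_2).
\]
\end{lemma}

\begin{proof}
After adding a multiple of $H_0$, the form $H$ is close to $w_0^2$. Since $M$ is symmetric, both sides are holomorphic in $H$, so we may take $H$ real. A Lorentz transformation then brings $H$ to $\epsilon_0w_0^2-\epsilon_1w_1^2-\epsilon_2w_2^2$. It preserves the integral, because $\d\psi/\sqrt h=(w_1\d w_2-w_2\d w_1)/(w_0\sqrt H)$ on the conic $H_0=0$, and $(w_1\d w_2-w_2\d w_1)/w_0$ is Lorentz invariant on the cone.
\end{proof}

\subsection{Fixing the sum of the arguments}
Let $S,C,D$ be the values of $\operatorname{sn},\operatorname{cn},\operatorname{dn}$ at $e=u_1+u_2$, and assume $S\ne0$. The addition theorem gives
\begin{equation}
\begin{aligned}
c_1c_2&=C+Dp, &\qquad Sd_1c_2&=Ds_1+Cs_2,\\
d_1d_2&=D+k^2Cp, & Sc_1d_1&=s_2+CDs_1-k^2S^2ps_1,
\end{aligned}
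\label{add}
\end{equation}
and the same with the indices exchanged. The square of the first relation is
\begin{equation}
s_1^2+s_2^2+2CDp=S^2(1+k^2p^2).
\label{euler}
\end{equation}
Put $\beta=D-kC>0$ and $\gamma=CD+kS^2$, so that $\gamma^2+S^2\beta^2=1$. By \eqref{euler} we can define an angle $\psi$ by
\begin{equation}
\sin\psi=\frac{\beta s_1}{1+kp},\qquad \cos\psi=\frac{s_2+\gamma s_1}{S(1+kp)}.
\label{psi}
\end{equation}
For fixed $e$, the $u_1$-derivative of $\sin\psi$ is $\beta(c_1d_1+ks_1^2c_2d_2)/(1+kp)^2$. From \eqref{add} and \eqref{euler} we get $S(c_1d_1+ks_1^2c_2d_2)=(1-kp)(s_2+\gamma s_1)$. Therefore
\[
\d\psi=\beta\,\frac{1-kp}{1+kp}\,\d u_1.
\]
As $u_1$ runs over a period, $\sin\psi$ vanishes twice, so $\psi$ increases by $2\pi$. Thus
\begin{equation}
\Delta=\frac1{2\pi}\int_0^{4\mathbf K}\frac{\d e}\beta\cdot\frac1{2\pi}\int_0^{2\pi}\frac{\d\psi}{\sqrt h},
\qquad h=\frac{g_+(u_1)g_-(u_2)}{(1+kp)^2}.
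\label{fibred}
\end{equation}

\subsection{A pencil of quadrics}
On $\C^4$ consider the forms $g=\sum_ja_jY_j$ and
\[
N=Y_1^2-Y_2^2-kY_3^2+kY_4^2,\qquad N'=k(Y_1^2+Y_2^2-Y_3^2-Y_4^2).
\]
Write $Q_\rho=\rho N-N'=\sum_jn_j(\rho-\tau_j)Y_j^2$, where $(n_j)=(1,-1,-k,k)$ and $(\tau_j)=(k,-k,1,-1)$. The $a_j$ have been chosen so that
\begin{equation}
(\rho^2-k^2)(\rho^2-1)\sum_{j=1}^4\frac{a_j^2}{n_j(\rho-\tau_j)}=-2kk'^2R(\rho);
\label{partial}
\end{equation}
to check this, compare the two cubics at $\rho=\tau_j$. Up to a constant, the left-hand side is the discriminant of $Q_\rho$ on the hyperplane $\ker g$. So this restriction degenerates exactly at the roots of $R$.

The two vectors
\begin{align*}
X_1&=(d_1+ks_1c_1,\;d_1-ks_1c_1,\;c_1+s_1d_1,\;c_1-s_1d_1),\\
X_2&=(d_2+ks_2c_2,\;ks_2c_2-d_2,\;c_2+s_2d_2,\;s_2d_2-c_2)
\end{align*}
are zeros of $N$ and $N'$, with $g(X_1)=g_+(u_1)$ and $g(X_2)=g_-(u_2)$. Using \eqref{add}, \eqref{euler} and $C-kD=\beta(CD-kS^2)$, we find for the bilinear forms
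\begin{align*}
N(X_1,X_2)&=2(1-kp)(d_1d_2-kc_1c_2)=2\beta(1-kp)^2,\\
N'(X_1,X_2)&=2k\bigl(d_1c_2(ks_2-s_1)+d_2c_1(ks_1-s_2)\bigr)=-2kS\beta(1-kp)^2.
\end{align*}
Put $\tau=-kS$ and
\[
Z=\frac{g(X_2)X_1-g(X_1)X_2}{1-k^2p^2}.
\]
It follows that
\begin{equation}
g(Z)=0,\qquad Q_\tau(Z)=0,\qquad N(Z)=-4\beta h.
\label{Z}
\end{equation}

The numerator of $Z$ is linear in the $2\times2$ minors of $(X_1,X_2)$. In the coordinates $\frac12(Y_1\pm Y_2)$, $\frac12(Y_3\pm Y_4)$ the two vectors are
\[
(d_1,\,ks_1c_1,\,c_1,\,s_1d_1)\qquad\text{and}\qquad(ks_2c_2,\,d_2,\,s_2d_2,\,c_2).
\]
Their minors $12,34,13,14,23,24$, divided by $1-k^2p^2$, are
\[
D,\quad C,\quad\frac{\beta s_2}{1+kp},\quad\frac{d_1c_2}{1+kp},\quad\frac{-d_2c_1}{1+kp},\quad\frac{-\beta s_1}{1+kp}.
\]
By \eqref{add} and \eqref{psi}, the last four are linear combinations of $\cos\psi$ and $\sin\psi$. Hence, for fixed $e$, we have $Z=A(1,\cos\psi,\sin\psi)$ for a linear map $A\colon\C^3\to\ker g$, and in the original coordinates
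\[
A(1,0,0)=2(-Da_2,\,Da_1,\,-Ca_4,\,Ca_3).
\]
By \eqref{Z}, $Q_\tau\circ A=\kappa H_0$ for a constant $\kappa$. Evaluating at $(1,0,0)$, with $D^2=1-\tau^2$, $k^2C^2=k^2-\tau^2$ and \eqref{partial}, gives $\kappa=-8kk'^2R(\tau)$. Outside finitely many $e$ this is non-zero, and $A$ is an isomorphism.

Again by \eqref{Z}, $h$ comes from the quadratic form $H=-N\circ A/(4\beta)$, and
\[
Q_\rho\circ A=\kappa H_0-4\beta(\rho-\tau)H.
\]
So if $\rho_0,\rho_1,\rho_2$ are the roots of $R$, those of $\det(H-\epsilon H_0)$ are
\[
\epsilon_i=\frac{2kk'^2}\beta\cdot\frac{R(\tau)}{\tau-\rho_i}.
\]
We have $R=(\tau+l)\Lambda_1\Lambda_2$ with $\Lambda_i(\tau)=1+l\tau-\eta_i(\tau+l)$. Take $\rho_0=-l$ and $\Lambda_i(\rho_i)=0$. Since $\Lambda_i(-l)=l'^2$,
\[
\epsilon_0-\epsilon_1=\frac{2kk'^2l'^2}\beta\Lambda_2(\tau),\qquad
\epsilon_0-\epsilon_2=\frac{2kk'^2l'^2}\beta\Lambda_1(\tau).
\]
By Remark~\ref{branches}, Lemma~\ref{gauss} applies to $h/(2k)$. It turns \eqref{fibred} into
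\[
\Delta=\frac1{2\pi k'l'\sqrt{2k}}\int_0^{4\mathbf K}M(\Lambda_1,\Lambda_2)\,\frac{\d e}{\sqrt{D-kC}}.
\]

\subsection{The outer integral}
Every $\tau\in(-k,k)$ occurs for two values of $e$, with opposite $C$. As $k^2C^2=D^2-k'^2$, we have $|\d e|=|\d\tau|/(D\sqrt{D^2-k'^2})$ and
\[
(D-kC)^{-1/2}+(D+kC)^{-1/2}=\sqrt{2(D+k')}\big/k'.
\]
Hence
\[
\Delta=\frac1{2\pi k'^2l'\sqrt k}\int_{-k}^k\frac{M(\Lambda_1,\Lambda_2)\,\d\tau}{D\sqrt{D-k'}}.
\]
Substitute $\tau=(2t-l(1+t^2))/\nu$, where $\nu=1-2lt+t^2$. This maps $[t_2,t_1]$ onto $[-k,k]$ and gives $D=l'(1-t^2)/\nu$, as well as
\[
\frac{\d\tau}D=\frac{2l'\,\d t}\nu,\qquad
D-k'=\frac{(k'+l')(t_1-t)(t-t_2)}\nu,\qquad
\Lambda_i=\frac{l'^2(1-2\eta_it+t^2)}\nu.
\]
By \eqref{Bailey},
\[
k'^2l'\sqrt{k(k'+l')}\,\Delta=\frac1\pi\int_{t_2}^{t_1}\frac{G(t)\,\d t}{\sqrt{(t_1-t)(t-t_2)}}.
\]
The $n$th moment of this arcsine measure is $m_n$, and Theorem~\ref{main} is proved.\qed

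\subsection{Back to the squares}\label{squares}
Take $t_2=0$ and $x=-y$. Then $l=k$ and $R(-k)=R(-1)=0$, so $g_+=g_-$ and
\begin{equation}
F(y,y,-k/4)=k'^3\sqrt{2kk'}\,(K_0^++\sqrt k\,K_1^+)(K_0^+-\sqrt k\,K_1^+).
\label{product}
\end{equation}
For comparison only, we record the substitution that identifies this with \eqref{saga}. Take $k>0$, $a_1>0$ and $a_3=2ky(1+k)^{3/2}$, and put $u=2\sigma+5\mathbf K/2$, $v=\operatorname{sn}^2\sigma$ and $\varepsilon=\sqrt{k/(1+k')}$. By the addition theorem, the part of $(1\pm\sqrt k\,s)/\sqrt{g_+}$ that is even in $\sigma$ equals
\[
\frac{(1\mp\varepsilon)\sqrt\mu\,(2kk')^{-1/4}}{(1-k)\sqrt{(1+k)(1+\varepsilon^2)}}\cdot
\frac{\sqrt{1-k^2v}\,\bigl(1+kv\pm v\sqrt{2k^2+2k}\bigr)}{\sqrt{(1-v)(1-k^2v)(1-kv)^2+\mu^2v(1+kv)^2}}.
\]
The second factor integrates to $I_\pm(-k,\mu^2)$, and the constants in \eqref{product} multiply to $\mu$.

\section{Genus 2 and Gegenbauer polynomials}\label{genus2}

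Let $q(u)=1-2xu+u^2$ and $p(u)=uq(u)$. With $\theta=X\p_X$, put
\begin{align*}
L_X&=p(X)\p_X^2+(\lambda+\tfrac12)p'(X)\p_X+\lambda(2\lambda+1)X\\
&=X^{-1}\theta(\theta+\lambda-\tfrac12)-2x\,\theta(\theta+2\lambda)+X(\theta+2\lambda)(\theta+\lambda+\tfrac12).
\end{align*}
We show that both sides of \eqref{det2}, divided by $(1-XY)^{2\lambda}$, satisfy
\begin{equation}
L_XU=L_YU.
\label{wave}
\end{equation}
This proves Theorem~\ref{geg}. Indeed, a power series solution of \eqref{wave} is determined by $U(X,0)$, because $n(n+\lambda-\frac12)\ne0$ for $n\ge1$. At $Y=0$ we have $z=X$ and $y=1$, and both sides of \eqref{det2} equal $\sum_n(\lambda)_nC_n^\lambda(x)X^n/(\lambda+\frac12)_n$.

\subsection{The series}
The function $(1-XY)^{-2\lambda}C_n^\lambda(y)z^n$ is the coefficient of $t^n$ in $E^{-\lambda}$, where
\[
E=(1-XY)^2-2t\bigl((X+Y)(1+XY)-4xXY\bigr)+t^2(X-Y)^2.
\]
This symmetric polynomial in $X,Y,t$ is known from the multiplication kernels of \cite{Ko09,GMRS}. Its discriminant in $X$ is $E_X^2-2EE_{XX}=16p(Y)p(t)$. Therefore
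\[
L_XE^{-\lambda}=16\lambda(\lambda+1)p(X)p(Y)p(t)E^{-\lambda-2}+\lambda(2\lambda+1)\tilde EE^{-\lambda-1},
\]
where $\tilde E=p(X)E_{XX}-\frac12p'(X)E_X+XE$ expands to
\[
t(1-4xX+X^2)(1-4xY+Y^2)+(1+t^2)\bigl((X+Y)(1+XY)-4xXY\bigr)-4tXY.
\]
The result is symmetric in $X$ and $Y$, so every term of the series satisfies \eqref{wave}.

\subsection{The determinant}
By analyticity we may take $-1<x<1$ and $X,Y>0$. Put $Z=1/Y$ and
\[
\Phi=(u_2-u_1)\prod_{i=1}^2\frac{u_i^{\lambda-1}}{q(u_i)^\lambda\sqrt{(u_i-X)(u_i-Z)}},
\qquad\Psi=\int_Z^\infty\!\!\int_0^X\Phi\,\d u_1\,\d u_2.
\]
The substitution $u_1=Xv_1$, $u_2=Z/v_2$ shows that $\Psi$ is a constant multiple of $X^{\lambda-1/2}Y^{\lambda+1/2}U$, where $U$ is the bracket in \eqref{det2}. We integrate by parts, as is customary for Dotsenko--Fateev integrals \cite{DF84}.

Write $a=1/(u-X)$ and $b=1/(u-Z)$, with an index for $u=u_i$. Then
\[
\p_X\Phi=\tfrac12(a_1+a_2)\Phi,\qquad
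\p_X^2\Phi=\bigl(\tfrac34(a_1^2+a_2^2)+\tfrac12a_1a_2\bigr)\Phi,
\]
and likewise for $Z$. Let $f(u)=p(u)(a-b)$ and $r(u)=\lambda q(u)+(1-\lambda)uq'(u)$. We have
\[
\frac1\Phi\sum_i\p_{u_i}\bigl(f(u_i)\Phi\bigr)
=\frac{f(u_1)-f(u_2)}{u_1-u_2}+\sum_i\bigl(r(u_i)(a_i-b_i)-\tfrac32p(u_i)(a_i^2-b_i^2)\bigr).
\]
Partial fractions give
\begin{align*}
\frac{f(u_1)-f(u_2)}{u_1-u_2}&=-p(X)a_1a_2+p(Z)b_1b_2+X-Z,\\
r(u)(a-b)&=r(X)a-r(Z)b+(2-\lambda)(X-Z),\\
p(u)(a^2-b^2)&=p(X)a^2+p'(X)a-p(Z)b^2-p'(Z)b+2(X-Z).
\end{align*}
Thus $\sum_i\p_{u_i}(f(u_i)\Phi)=-2(\tilde L_X-\tilde L_Z)\Phi$, where
\begin{align*}
\tilde L_X&=p(X)\p_X^2+\bigl(\tfrac32p'(X)-r(X)\bigr)\p_X+(\lambda+\tfrac12)X\\
&=X^{-1}\theta(\theta-\lambda+\tfrac12)-2x\,\theta(\theta+1)+X(\theta+1)(\theta+\lambda+\tfrac12).
\end{align*}
Replace each integral in $\Psi$ by half of a loop integral, the first from $0$ around $X$ and the second from $\infty$ around $Z$. We may then differentiate under the integral sign, and the boundary terms vanish because $\operatorname{Re}\lambda>0$. So $\tilde L_X\Psi=\tilde L_Z\Psi$.

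Passing from $\Psi$ to $U$ replaces $X\p_X$ by $X\p_X+\lambda-\frac12$ and $Z\p_Z$ by $-Y\p_Y-\lambda-\frac12$. The two operators become $L_X-2x(\lambda^2-\frac14)$ and $L_Y-2x(\lambda^2-\frac14)$. This is \eqref{wave}, and Theorem~\ref{geg} is proved.\qed

\section{Monodromy of the twisted series}\label{mono}

Fix $x,y$, and let $W$ be the span of all branches of $z\mapsto F(x,y,z/4)$. This function is a period, so its minimal equation is Fuchsian. Its differential Galois group $\mathcal G$ over $\overline{\C(z)}$ is thus the identity component of the Zariski closure of the monodromy group. We refer to \cite{PS03} for differential Galois theory.

\begin{prop}\label{rank}
Assume $x^2\ne1$, $y^2\ne1$ and $(x,y)\ne(0,0)$. Then $\dim W=5$ if $x^2\ne y^2$, and $\dim W=4$ otherwise. The monodromy group contains a reflection. The local monodromy at $0$ is unipotent, with one Jordan block of size $3$ and all others of size $1$. The group $\mathcal G$ acts irreducibly on $W$.
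\end{prop}

\begin{proof}
Write $J(\alpha,r)$ for a Jordan block with eigenvalue $\alpha$ and size $r$. By \eqref{Bailey}, $t^{1/2}G(t)$ is a multiple of
\[
\int_0^\pi\frac{\d\psi}{\sqrt{\chi-\cos\psi}},\qquad \chi=\frac{1-2xyt+t^2}{2\delta t}.
\]
As a function of $\chi$ this solves Legendre's equation of degree $-\frac12$. Its monodromy is Zariski dense in $\SL_2$, with local types $J(1,2)$ at $\pm1$ and $J(-1,2)$ at $\infty$. So the branches of $t^{-1/2}G(t)$ span an irreducible local system $V$ of rank~2, of type $J(-1,2)$ at $0$ and $\infty$, and of type $J(1,2)$ at the $m$ points where $\chi=\pm1$. These are the roots of $1-2\eta_it+t^2$. Since $(1\mp\eta_1)(1\mp\eta_2)=(x\mp y)^2$, we have $m=4$ if $x^2\ne y^2$, and $m=3$ otherwise.

Consider the middle convolution $MC_{-1}(V)$. Its fibre at $z$ is the first homology of the punctured $t$-line with coefficients in $V\otimes(z-t)^{-1/2}$, modulo small loops around the punctures. We use Katz's results \cite[Chapters~2 and~6]{Ka96} (see also \cite{DR00}). The middle convolution of an irreducible local system of rank at least~2 is irreducible. At a finite point $MC_{-1}$ turns $J(\pm1,r)$ into $J(\mp1,r\mp1)$, and the remaining blocks are $J(1,1)$. At infinity it turns $J(\pm1,r)$ into $J(\mp1,r\pm1)$, and the remaining blocks are $J(-1,1)$.

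In our case the homology has dimension $2m+2$ and the small loops span a subspace of dimension $m+1$, so the rank is $m+1$. The local monodromy at $0$ is as stated. It is a reflection at each of the $m$ other finite points, and minus a reflection at $\infty$.

Every branch of $t^{-1/2}G(t)(z-t)^{-1/2}$ is integrable at every puncture, being $O(t^{-2}\log t)$ at infinity. So its integrals over the small loops vanish, and integration maps $MC_{-1}(V)$ equivariantly to functions of $z$. The image contains
\[
F(x,y,z/4)=\frac1\pi\int_0^z\frac{G(t)\,\d t}{\sqrt{t(z-t)}},
\]
which comes from a loop around $[0,z]$. By irreducibility, $W\cong MC_{-1}(V)$.

By Clifford's theorem, $W$ is a sum of irreducible $\mathcal G$-modules of equal dimension, and the monodromy permutes the isotypic components transitively. That dimension exceeds~1, since $\mathcal G$ contains the unipotent monodromy at~$0$. A reflection cannot move such a component, and up to signs the monodromy group is generated by reflections. So there is just one isotypic component. Its multiplicity is~1, because the monodromy at $0$ has only one non-trivial block.
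\end{proof}

The next lemma is a Goursat argument of the kind used in \cite{FLQ}.

\begin{lemma}\label{goursat}
Let $L$ be an irreducible equation over $\overline{\C(z)}$ with Galois group $\mathcal G$. Suppose that a non-zero solution of $L$ is solvable in order two, by means of equations $L_1,\dots,L_r$. Then every simple factor $\mathfrak s$ of $\operatorname{Lie}\mathcal G$ is $\mathfrak{sl}_2$. On a finite cover of the $z$-line, the monodromy in $\operatorname{Aut}\mathfrak s=\PGL_2(\C)$ is conjugate to the projective monodromy of some $L_i$.
\end{lemma}

\begin{proof}
In the connected joint Galois group of $L,L_1,\dots,L_r$, let $\mathcal N_i$ be the kernel of the action on the solutions of $L_i$. Let $\mathcal N$ be the identity component of $\bigcap_i\mathcal N_i$. The Liouvillian solution provides an $\mathcal N$-invariant line in the solution space of $L$. So the commutator subgroup of $\mathcal N$ has a non-zero fixed vector, and by normality and irreducibility it acts trivially. Hence $\operatorname{Lie}\mathcal N$ maps to zero in $\mathfrak s$.

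Each ideal $\operatorname{Lie}\mathcal N_i$ maps either onto $\mathfrak s$ or to zero. If all of them mapped onto $\mathfrak s$, so would their iterated bracket, which lies in $\operatorname{Lie}\mathcal N$. Therefore $\mathfrak s$ is a quotient of the Lie algebra of the Galois group of some $L_i$. This forces $\mathfrak s=\mathfrak{sl}_2$, and makes the two homomorphisms from the joint group to $\PGL_2(\C)$ conjugate. On a finite cover the joint monodromy lies in that group.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{class}(a)}]
If $x^2=1$, Laplace's integral for $P_n(y)$ gives
\begin{equation}
F(x,y,z)=M\bigl(1-4z(xy+\sqrt{y^2-1}),\,1-4z(xy-\sqrt{y^2-1})\bigr),
\label{laplace}
\end{equation}
and similarly if $y^2=1$. The case $x=y$ is \cite[Section~2.1]{HSZ}, and $F(-y,y,z)=F(y,y,-z)$.

In the remaining cases $\mathcal G$ acts irreducibly in dimension~5. If $F$ were solvable in order two, then by Lemma~\ref{goursat} this action would be the fourth symmetric power of $\SL_2$, up to scalars. Every non-trivial unipotent element would then be a single block of size~5, contrary to Proposition~\ref{rank}.
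\end{proof}

\section{Dwork's conjecture over the rationals}\label{around}

Dwork conjectured that globally nilpotent second order equations are ${}_2F_1$-solvable. Krammer \cite{Kr96} found a counterexample, and Bouw and M\"oller \cite{BM10a} found globally bounded ones over real quadratic fields. Van Hoeij and Kunwar \cite{HK19} proposed that the conjecture survives for solutions with coefficients in $\Z$. Fres\'an, Lam and Qin \cite{FLQ} have since given further counterexamples to the original conjecture. Some are detected by their trace fields. Infinitely many others are obtained, through cases of the Andr\'e--Pink--Zannier conjecture, within a class of local systems that includes those of $L_\pm$.

Trace fields alone cannot decide the present case, because $\Q(\sqrt2)$ also occurs for ${}_2F_1(\frac14,\frac58;1\mid\xi)$, the obstacle met in \cite{HSZ}. Instead we compare the hyperbolic areas attached to a representation and to its Galois conjugate. Such ratios are the commensurability invariants that appear as Lyapunov exponents in \cite{BM10b,KM16}.

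\subsection{The area of a representation}
Let $B$ be a smooth connected algebraic curve and $\rho\colon\pi_1(B)\to\PGL_2(\C)$ a Zariski dense representation. By a \emph{period map} we mean an equivariant holomorphic map from the universal cover of $B$ to a $\rho$-invariant round disc in $\mathbb P^1$. It cannot be constant. The following is a case of the uniqueness of variations of Hodge structure \cite{De87}.

\begin{lemma}\label{unique}
There is at most one period map for $\rho$.
\end{lemma}

\begin{proof}
There is only one invariant circle, since the product of the inversions in two of them commutes with $\rho$. We take it to be the real line. If $\varphi_1\ne\varphi_2$ are period maps, then
\[
\log\frac{|\varphi_1-\varphi_2|^2}{|\Im\varphi_1\cdot\Im\varphi_2|}
\]
is a subharmonic function on $B$ with non-zero Laplacian. It is at most $\log4$ plus the hyperbolic distance from $\varphi_1$ to whichever of $\varphi_2,\overline\varphi_2$ lies in the same half-plane. By the Schwarz--Pick lemma this distance is $O(\log\log(1/|t|))$ near a puncture $t=0$. So the function extends subharmonically to the compact curve and is constant, a contradiction.
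\end{proof}

If the period map exists, let $\mathcal A(\rho)$ be the area of $B$ for the pulled back hyperbolic metric. It is positive, and finite by Schwarz--Pick. By Lemma~\ref{unique} it depends only on the conjugacy class of $\rho$, and it is multiplied by the degree under a finite, possibly ramified, cover.

Let $\rho_{a,b}$ be the monodromy of the equation for ${}_2F_1(a,b;1\mid\cdot\,)$ with $a,b\in\Q\setminus\Z$. It depends only on $a,b$ modulo~$\Z$. For $0<a,b<1$ the Schwarz map sends the upper half-plane to a hyperbolic triangle with angles $0$, $\pi|a-b|$, $\pi|1-a-b|$. By reflection it is a period map, so
\begin{equation}
\mathcal A(\rho_{a,b})=2\pi(1-|a-b|-|1-a-b|)=4\pi\min(\|a\|,\|b\|),
\label{area}
\end{equation}
where $\|\cdot\|$ is the distance to $\Z$.

\begin{prop}\label{criterion}
Let $\rho_\pm\colon\pi_1(B)\to\SL_2(\Q(\sqrt2))$ be Galois conjugate, Zariski dense representations with period maps. Assume that
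\begin{enumerate}
\item[\rm(i)] the local monodromies are quasi-unipotent, and not all of finite order;
\item[\rm(ii)] every subgroup of finite index contains a $\gamma$ with $(\tr\rho_+(\gamma))^2\notin\Q$;
\item[\rm(iii)] $\mathcal A(\rho_+)=\mathcal A(\rho_-)$.
\end{enumerate}
Then on no finite cover of $B$ is $\rho_+$ or $\rho_-$ projectively conjugate to an algebraic pullback of a ${}_2F_1$ monodromy.
\end{prop}

\begin{proof}
Suppose that $\pi^*\rho_+$ is such a pullback under a map $f$, where $\pi$ is a finite cover. On the compactified curve, $f$ takes each of the values $0,1,\infty$. So by (i) the hypergeometric equation has rational exponent differences and a logarithmic singularity, and we may assume that its monodromy is $\rho_{a,b}$. Let $n\ge n'$ be the denominators of $a$ and $b$, and $N$ their least common multiple.

For $j\in(\Z/N\Z)^\times$, apply an automorphism of $\C$ that raises the $N$th roots of unity to the power $j$. We find that $f^*\rho_{ja,jb}$ is projectively conjugate to $\pi^*\rho_+$ or to $\pi^*\rho_-$. By (iii) and \eqref{area}, $\min(\|ja\|,\|jb\|)$ does not depend on $j$. Choosing $j$ with $\|ja\|=1/n$ shows that
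\begin{equation}
\min(\|ja\|,\|jb\|)=1/n\qquad\text{for all }j.
\label{min}
\end{equation}

The invariants $\tr^2/\det$ of $\rho_{a,b}$ lie in $\Q(e^{2\pi i/N})$. By (ii) this field contains $\sqrt2$, so 8 divides $n$ or $n'$. In particular $n\ge8$, and Euler's function satisfies $\phi(n)\ge4$. The proportion of $j$ with $\|ja\|=1/n$ is $2/\phi(n)$. The proportion with $\|jb\|=1/n$ is the same if $n'=n$, and zero otherwise. Hence \eqref{min} forces $n'=n$ and $\phi(n)=4$, with the two sets of $j$ disjoint. So $n=8$ and $\{\|a\|,\|b\|\}=\{\frac18,\frac38\}$.

The Schwarz triangle then has angles $0,\pi/2,\pi/4$. Its group contains $\Gamma_0(2)$ with index~2, which contradicts (ii). The same argument applies to $\rho_-$.
\end{proof}

\subsection{The equations $L_\pm$}
We collect what is needed from \cite[Sections~2.2, 3 and~4]{HSZ}. For $u\ne0,\pm1$ and $\xi\ne0,(1\pm\sqrt{-u})^4$, the curve in \eqref{Ipm} is smooth of genus~2. For fixed $u$, the monodromy on its first homology splits into two Galois conjugate representations $\rho_\pm$ in $\SL_2(\Q(\sqrt2))$. These are locally constant in $u$ and Zariski dense. Their four local monodromies are non-trivial unipotent matrices up to sign, and for one of $\rho_\pm$ the image contains
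\[
A_1=\begin{pmatrix}2-\sqrt2&1-\frac12\sqrt2\\-2+\sqrt2&\sqrt2\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
\]
The periods of the integrand of $I_\pm$ span the solution space of $L_\pm$, whose monodromy is $\rho_\pm$. Besides four singular points with equal exponents, $L_\pm$ has exactly one more, which is apparent with exponents $0,2$. After rescaling $\xi$ and writing $u=1/(1-2t^2)$, the five points for $L_+$ are $0$, $\infty$, the roots of
\[
\xi^2+(2t^4+4t^2-2)\xi+(t^2-1)^4,
\]
and $-(t+1)(t-1)^3$. For $L_-$ one changes the sign of $t$.

The quadratic has discriminant $16t^4(2t^2-1)$ and takes the value $-4t^2(t+1)(t-1)^3$ at the fifth point. So the five points are distinct whenever $u\ne0,\pm1$.

\begin{proof}[Proof of Theorem~\textup{\ref{dwork}}]
Condition (i) of Proposition~\ref{criterion} holds. So does (ii), because $\tr(A_1^nA_2^n)=2-n^2(2-\sqrt2)$ has an irrational square for every $n\ge2$. In particular $\rho_+\not\cong\rho_-$, so the two real summands of the homology are orthogonal for the intersection form. Each integrand in \eqref{Ipm} has zero periods on one of them. By Riemann's bilinear inequality, the ratio of its two periods on the other is never real. These ratios are period maps for $\rho_\pm$.

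The exponents show that each of the two metrics has four cusps and one cone point of angle $4\pi$. By Gauss--Bonnet,
\[
\mathcal A(\rho_+)=\mathcal A(\rho_-)=2\pi(4-2-1).
\]
Proposition~\ref{criterion} and Lemma~\ref{goursat} give the first assertion.

For the second, let $t\ge2$ be an integer. By \cite[Section~2.3 and Theorem~2]{HSZ}, a M\"obius transform of $L_+$ has a solution $\xi^{1/2}\sum_nu_n\xi^n$ with $u_0=1$ and all $u_n\in\Z$. The series $\sum_nu_n\xi^n$ is a counterexample. For $t=2$ it begins $1-556\xi+855396\xi^2+\dotsb$.
\end{proof}

\subsection{The generating function of the squares}

\begin{proof}[Proof of Theorem~\textup{\ref{class}(b)}]
The listed cases are ${}_2F_1$-solvable by \eqref{laplace} and by Clausen's formula, which gives $F(0,0,z)={}_2F_1(\frac18,\frac38;1\mid16z^2)^2$. In view of part (a), it remains to exclude $x=y\ne0,\pm1$.

Since $\mu^2=1+4y\sqrt{-4z}+O(z)$, the curve $(u,\xi)=(4z,\mu^2)$ is not contained in the degenerate locus. The splitting of the homology is canonical up to exchanging the summands. So on a finite Galois cover $B$ of the punctured $z$-line we again obtain Galois conjugate representations $\rho_\pm$ with period maps. By \eqref{saga} and Proposition~\ref{rank}, the group $\pi_1(B)$ acts on $W$ as $\rho_+\otimes\rho_-$.

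A proper connected algebraic subgroup of $\SL_2\times\SL_2$ acts reducibly on $\C^2\otimes\C^2$. Hence $(\rho_+,\rho_-)$ is Zariski dense in the product. In particular $(\tr\rho_+)^2$ and its conjugate $(\tr\rho_-)^2$ do not agree on any subgroup of finite index, which is (ii). Condition (i) follows from the monodromy theorem for families of curves, together with the unipotent monodromy at $z=0$.

Finally, the reflection of Proposition~\ref{rank} normalizes $\mathcal G=\SL_2\otimes\SL_2$. Its eigenvalues $1,1,1,-1$ are not those of a tensor product of two $2\times2$ matrices, so it exchanges the two factors. The corresponding deck transformation of $B$ therefore carries $\rho_+$ to a projective conjugate of $\rho_-$, and (iii) follows. By Proposition~\ref{criterion} and Lemma~\ref{goursat}, $F(y,y,z)$ is not ${}_2F_1$-solvable.
\end{proof}

\section{Conclusion and open questions}

The product \eqref{saga} is what remains of a determinant when two of its coefficients vanish. For the twisted series $F(x,y,z)$, Theorem~\ref{class} shows that neither the determinant off the diagonal nor the hyperelliptic integrals on it can be traded for the simpler functions one might have hoped for.

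We have not proved the corresponding classification for the triple product in \eqref{two}, or for \eqref{det2} with $\lambda\ne\frac12$. Our proof of Theorem~\ref{dwork} also bypasses the congruences conjectured in \cite[Section~4.2]{HSZ} without deciding them. For real multiplication by $\sqrt5$ the area criterion needs a supplement, since $(a,b)=(\frac15,\frac25)$ satisfies \eqref{min}.

\end{document}
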